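\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{assumption}[definition]{Assumption}

\def\K{\mathbb K}
\def\Z{\mathbb Z}
\def\S{\mathcal S}
\def\F{\mathcal F}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newenvironment{proof}{\noindent{\it Proof:}}{\hfill$\Box$\medskip}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\title{\bf The $q$-tetrahedron algebra actions\\ attached to a tridiagonal pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $q$ not a root of unity, Funk-Neubauer decided when a $q$-mixed tridiagonal pair comes from a module for the $q$-tetrahedron algebra $\boxtimes_q$. We settle the corresponding question for general eigenvalues
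$\theta_i=aq^{2i-d}+bq^{d-2i}$, $\theta^*_i=a^*q^{2i-d}+b^*q^{d-2i}$, and we find all the solutions. The field is algebraically closed of any characteristic, and $q$ may be a root of unity, provided $q^4\neq1$. Let $A,A^*$ be such a pair on $V$, with the eigenvalues ordered so that $ab^*,a^*b$ are not both zero, and let $P$ be its Drinfel'd polynomial.\\
{\bf Theorem} The following are equivalent:
\begin{enumerate}
\item $V$ has a standard $\boxtimes_q$-module structure of diameter $d$ with $A=ax_{01}+bx_{12}$ and $A^*=a^*x_{30}+b^*x_{23}$.
\item $aba^*b^*\neq0$ or $P(0)\neq0$.
\end{enumerate}
These structures correspond bijectively to certain factorizations of $P$. Their number is given by a product formula and lies between $1$ and $2^d$. The proof also yields the conjectured product formula for the shape of every tridiagonal pair in this family.\\ \\
{\bf AMS classification code:} Primary: 17B37; Secondary: 15A21, 05E30\\ \\
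{\bf Keywords:} tridiagonal pair, $q$-tetrahedron algebra, Drinfel'd polynomial, root of unity
\end{abstract}

\section{Tridiagonal pairs}

In this paper $\K$ is an algebraically closed field and $V$ is a nonzero finite-dimensional vector space over $\K$.

\begin{definition}\label{def:tdp}\rm
\cite[Definition 1.1]{ITT} Linear maps $A,A^*:V\to V$ form a {\it tridiagonal pair} if:
\begin{enumerate}
\item both are diagonalizable;
\item the eigenspaces of $A$ can be listed as $V_0,\ldots,V_d$ with $A^*V_i\subseteq V_{i-1}+V_i+V_{i+1}$;
\item the eigenspaces of $A^*$ can be listed as $V^*_0,\ldots,V^*_\delta$ with $AV^*_i\subseteq V^*_{i-1}+V^*_i+V^*_{i+1}$;
\item the only subspaces invariant under both maps are $0$ and $V$.
\end{enumerate}
Here and below, a subspace whose index is out of range is zero.
\end{definition}

One has $d=\delta$ \cite[Lemma 4.5]{ITT}, and this integer is the {\it diameter}. Orderings as in (ii), (iii) are called {\it standard}, and their reversals are standard too. The sequence $\{\dim V_i\}_{i=0}^d$ is the {\it shape}; a {\it Leonard pair} has shape $(1,\ldots,1)$.

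Let $\theta_i,\theta^*_i$ be the eigenvalues for $V_i,V^*_i$. For $d\geq3$ there is a unique $\beta$ such that $\theta_{i-1}-\beta\theta_i+\theta_{i+1}$ and $\theta^*_{i-1}-\beta\theta^*_i+\theta^*_{i+1}$ do not depend on $i$ \cite[Theorem 11.1]{ITT}. Suppose $\beta\neq\pm2$ and write $\beta=q^2+q^{-2}$. By \cite[Theorem 11.2]{ITT}, after adding scalars to $A$ and $A^*$ we have
\begin{equation}\label{eq:eig}
\theta_i=aq^{2i-d}+bq^{d-2i},\qquad \theta^*_i=a^*q^{2i-d}+b^*q^{d-2i}\qquad(0\leq i\leq d).
\end{equation}
We call $(a,b,a^*,b^*)$ the {\it parameters}. The pair is {\it $q$-geometric} if they are $(1,0,0,1)$, {\it $q$-mixed} if they are $(1,0,1,c)$ with $c\neq0$, and of {\it $q$-Racah type} if all four are nonzero. We will treat these cases together.

\section{The $q$-tetrahedron algebra}

Fix $0\neq q\in\K$ with $q^4\neq1$. Put $s=q-q^{-1}$ and $[n]=(q^n-q^{-n})/s$. The symbols $[n]!$ and $\qb{n}{m}$ denote the associated factorials and binomial coefficients.

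\begin{definition}\label{def:tet}\rm
\cite[Definition 6.1]{ITtet} The algebra $\boxtimes_q$ is generated by elements $x_{ij}$, where $i,j\in\Z/4\Z$ and $j-i\in\{1,2\}$, subject to $x_{i,i+2}x_{i+2,i}=1$ and
\begin{gather}
qXY-q^{-1}YX=s \quad\mbox{for } (X,Y)=(x_{ij},x_{hi}),\ h\neq j,\label{eq:weyl}\\
X^3Y-[3]X^2YX+[3]XYX^2-YX^3=0\quad\mbox{for } (X,Y)=(x_{i,i+1},x_{i+2,i+3}).\nonumber
\end{gather}
\end{definition}

The order of the factors in (\ref{eq:weyl}) is that of \cite{FN}. The opposite order, used in \cite{IRT,Tpos}, amounts to replacing $q$ by $q^{-1}$.

\begin{definition}\label{def:standard}\rm
Suppose $q^{2i}\neq1$ for $1\leq i\leq d$. Call a linear map $X$ {\it regular} if it is diagonalizable with eigenvalue set $\{q^{2n-d}\}_{n=0}^d$, and write $X[n]$ for the eigenspace of $q^{2n-d}$. A finite-dimensional $\boxtimes_q$-module is {\it standard of diameter $d$} if every generator is regular and $X[0]=Y[d]$ for each pair $(X,Y)$ in (\ref{eq:weyl}).
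\end{definition}

The condition $X[0]=Y[d]$ is automatic unless $q^{2d+2}=1$ (Lemma \ref{lem:weyl}). So when $q$ is not a root of unity, \cite[Theorem 12.3]{ITtet} shows that a finite-dimensional irreducible module is standard exactly when it has type $1$, and that every other one becomes standard on negating the generators.

\section{Assumptions and motivation}

\begin{assumption}\label{assum}\rm
Let $A,A^*$ be a tridiagonal pair on $V$ of diameter $d\geq1$, with standard orderings whose eigenvalues are (\ref{eq:eig}). Assume that $ab^*$ and $a^*b$ are not both zero.
\end{assumption}

The last condition can always be met by reversing one ordering. Since
\begin{equation}\label{eq:diff}
\theta_0-\theta_j=-s[j]\,(aq^{j-d}-bq^{d-j}),
\end{equation}
we have $q^{2j}\neq1$ for $1\leq j\leq d$.

\begin{definition}\rm
With reference to Assumption \ref{assum}, a $\boxtimes_q$-module structure on $V$ is {\it compatible} if it is standard of diameter $d$ and
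$$A=ax_{01}+bx_{12},\qquad A^*=a^*x_{30}+b^*x_{23}.$$
\end{definition}

We ask when a compatible structure exists, and how many there are. For $q$ not a root of unity the following is known. A $q$-geometric pair has exactly one \cite{ITtet}. A $q$-mixed pair has one or none, according to the value of a certain polynomial; this is the main theorem of Funk-Neubauer \cite{FN}. Ito, Rosengren and Terwilliger \cite{IRT} obtain such a structure for each Leonard pair of $q$-Racah type. For general pairs of $q$-Racah type, Terwilliger \cite{Trac} constructs two $\boxtimes_q$-actions in which $A$ is a combination of $x_{01},x_{12}$, but those actions do not come with a corresponding formula for $A^*$.

The closest earlier work is that of Ito and Terwilliger \cite{ITaug}. Over $\mathbb C$, with $q$ not a root of unity, they realize tridiagonal pairs on tensor products of evaluation modules for the quantum loop algebra, and they give an irreducibility criterion in terms of $q$-strings. Under those two hypotheses our main theorem could also be derived from their results and those of Miki \cite{Miki}, although we have not found it stated. When $q$ is allowed to be a root of unity, the classification in \cite{ITrac,INT} is available. However, the construction in \cite{ITrac} gives only a subquotient of a tensor product, taken with respect to $A,A^*$, and the loop algebra need not act on such a subquotient. Ito \cite{Ito} has announced a description of the tridiagonal pairs over $\mathbb C$ as tensor products of Leonard pairs, with proofs deferred. We do not use that announcement, and we claim no priority for the tensor product form over $\mathbb C$.

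Our contribution is the existence criterion and the enumeration of compatible structures for all parameters, all $q$ with $q^4\ne1$, and all characteristics. It rests on an elementary irreducibility argument that remains valid at roots of unity. Note that over $\overline{\mathbb F}_p$ every $q$ is a root of unity, so none of the existence results above applies there.

\section{The split decomposition and the Drinfel'd polynomial}

We will use the following published results.

\begin{lemma}\label{lem:split}
{\rm\cite[Theorem 4.6, Corollary 5.7]{ITT}} For a tridiagonal pair with given standard orderings, $V$ is the direct sum of the spaces $U_i=(V^*_0+\cdots+V^*_i)\cap(V_i+\cdots+V_d)$, and $\dim U_i=\dim V_i$. This is the only decomposition into $d+1$ nonzero summands such that
$$(A-\theta_i)U_i\subseteq U_{i+1},\qquad (A^*-\theta^*_i)U_i\subseteq U_{i-1}\qquad(0\leq i\leq d).$$
\end{lemma}

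We call it the {\it split decomposition}. Let $R$ and $L$ act on $U_i$ as $A-\theta_i$ and $A^*-\theta^*_i$. By \cite[Theorem 1.3]{NT} we have $\dim U_0=1$, so $L^iR^i$ acts on $U_0$ as a scalar $\zeta_i$.

\begin{lemma}\label{lem:class}
{\rm\cite[Theorem 1.6]{NT}, \cite[Theorem 3.1]{INT}} The scalars $\theta_i,\theta^*_i,\zeta_i$ $(0\leq i\leq d)$ determine the pair up to isomorphism. Moreover $\zeta_d\neq0$, and the following sum is nonzero:
\begin{equation}\label{eq:sum}
\Sigma=\sum_{i=0}^d\frac{\zeta_i}{\prod_{j=1}^i(\theta_0-\theta_j)(\theta^*_0-\theta^*_j)}.
\end{equation}
\end{lemma}

\begin{definition}\label{def:P}\rm
With reference to Assumption \ref{assum}, for $x\neq0$ put
$$g(x)=aa^*x+bb^*x^{-1},\qquad \pi(x)=ab^*x+a^*bx^{-1}.$$
The {\it Drinfel'd polynomial} of $A,A^*$ is
\begin{equation}\label{eq:P}
P=\sum_{i=0}^d\frac{(-1)^i\zeta_i}{s^{2i}[i]!^2}\prod_{h=0}^{d-i-1}\bigl(\lambda-g(q^{-2h})\bigr).
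\end{equation}
\end{definition}

This is a normalization of the polynomial in \cite{ITdrin}. It is monic of degree $d$ and it determines the $\zeta_i$. By (\ref{eq:diff}),
$(\theta_0-\theta_j)(\theta^*_0-\theta^*_j)=s^2[j]^2(g(q^{2j-2d})-\pi(1))$. Hence
\begin{equation}\label{eq:Pvalues}
P(g(1))=\frac{(-1)^d\zeta_d}{s^{2d}[d]!^2},\qquad
P(\pi(1))=\Sigma\prod_{j=1}^d\bigl(\pi(1)-g(q^{2j-2d})\bigr),
\end{equation}
where each factor of the last product is nonzero. By Lemma \ref{lem:class},
\begin{equation}\label{eq:nonzero}
P(g(1))\neq0,\qquad P(\pi(1))\neq0.
\end{equation}

\section{The main theorem}

For $1\leq n\leq d$ and $z\neq0$, the {\it string} $S(n,z)$ is the set $\{zq^{n-1},zq^{n-3},\ldots,zq^{1-n}\}$. It has $n$ elements and it determines $z$, because the order of $q^2$ exceeds $d$. Its {\it neighbors} are $zq^{n+1}$ and $zq^{-n-1}$. They lie outside the string and may coincide.

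If $aba^*b^*=0$, then $\pi$ is a bijection of $\K\setminus\{0\}$. If $aba^*b^*\neq0$, put $\bar x=a^*b/(ab^*x)$. Then $\pi$ maps $\K\setminus\{0\}$ onto $\K$, its fibers are the sets $\{x,\bar x\}$, and $\overline{S(n,z)}=S(n,\bar z)$.

\begin{definition}\label{def:sep}\rm
Let $Q$ be a monic polynomial of degree at most $d$. A {\it factorization} of $Q$ is a multiset of strings $\S=\{S_1,\ldots,S_k\}$ such that
$$Q=\prod_{j=1}^k\prod_{x\in S_j}(\lambda-\pi(x)).$$
We call $\S$ {\it separated} if, whenever $i\neq j$ and $|S_i|\geq|S_j|$, no neighbor $x$ of $S_i$ has $\pi(x)\in\pi(S_j)$.
\end{definition}

Separation is our version of ``strongly in general position'' from \cite{ITaug}. We can now state the main result.

\begin{theorem}\label{thm:main}
With reference to Assumption \ref{assum}, the following are equivalent:
\begin{enumerate}
\item $V$ has a compatible $\boxtimes_q$-module structure.
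\item $aba^*b^*\neq0$ or $P(0)\neq0$.
\end{enumerate}
Assume (i), (ii). The compatible structures are irreducible and mutually nonisomorphic, and they correspond bijectively to the separated factorizations of $P$. If $aba^*b^*=0$, there is exactly one. If $aba^*b^*\neq0$, their number is
\begin{equation}\label{eq:count}
\prod_{C}(m_C+1).
\end{equation}
Here $C$ runs over the sets $\{S,\bar S\}$ with $S$ a string and $S\neq\bar S$, and $m_C$ counts the members of any one separated factorization of $P$ that lie in $C$.
\end{theorem}

In particular, every pair of $q$-Racah type has a compatible structure. The number (\ref{eq:count}) is at most $2$ for a Leonard pair, and it is $2^d$ when the roots of $P$ are generic.

\begin{remark}\rm
Suppose $aba^*b^*=0$ and $q^{2d+2}\neq1$. Then one of $A,A^*$ is required to be a multiple of a single generator, and that generator is therefore regular. By Lemma \ref{lem:weyl} the word ``standard'' may be omitted from the definition of compatibility. For the parameters $(1,0,1,c)$ we have
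$$P(0)=(-1)^dq^{d-d^2}\sum_{i=0}^d\frac{q^{i(1-i)}\zeta_i}{[i]!^2}\bigl(q^{2d-2}s^{-2}\bigr)^i.$$
The sum is the quantity whose nonvanishing is the criterion in \cite{FN}. Thus Theorem \ref{thm:main} contains the main theorem of that paper.
\end{remark}

\section{An outline of the proof of Theorem \ref{thm:main}}

In Section 7 we show that a compatible structure is determined by $x_{01},x_{23}$, which form a $q$-geometric pair. In Section 8 we describe the separated factorizations. In Sections 9 and 10 we attach to a factorization $\S$ a tensor product $M(\S)$ and compute its Drinfel'd polynomial. Sections 11 and 12 show that $M(\S)$ carries a tridiagonal pair and a $\boxtimes_q$-action when $\S$ is separated. The theorem is proved in Section 13. Section 14 describes the pairs for which (ii) fails.

In Sections 8--12 we use only the following about the parameters: the $\theta_i$ are distinct, the $\theta^*_i$ are distinct, and $(ab^*,a^*b)\neq(0,0)$. So the results also apply to the parameters $(a^*,b^*,a,b)$, and to $(1,0,0,1)$, for which $g=0$ and $\pi(x)=x$.

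\section{Some linear algebra}

The arguments of this section follow \cite{ITtet} and \cite[Sections 8, 17]{FN}. We include them because $q$ may be a root of unity.

\begin{lemma}\label{lem:weyl}
For regular maps $X,Y$ the following are equivalent:
\begin{enumerate}
\item $qXY-q^{-1}YX=s$ and $X[0]=Y[d]$;
\item $(Y-q^{d-2n})X[n]\subseteq X[n-1]$ for $0\leq n\leq d$;
\item $(X-q^{d-2n})Y[n]\subseteq Y[n+1]$ for $0\leq n\leq d$.
\end{enumerate}
They imply $X[0]+\cdots+X[n]=Y[d]+\cdots+Y[d-n]$. If $q^{2d+2}\neq1$, $qXY-q^{-1}YX=s$, and one of $X,Y$ is regular, then both are regular and (i)--(iii) hold.
\end{lemma}

\begin{proof}
The map $Z=qXY-q^{-1}YX-s$ acts on $X[n]$ as $q(X-q^{2n-2-d})(Y-q^{d-2n})$, and on $Y[n]$ as $-q^{-1}(Y-q^{2n+2-d})(X-q^{d-2n})$. So $Z=0$ gives (ii) for $n\geq1$ and (iii) for $n<d$. The two remaining inclusions follow from $X[0]=Y[d]$. They also follow from $q^{2d+2}\neq1$, since then $q^{\pm(d+2)}$ is not an eigenvalue of a regular map.

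Conversely, (ii) gives $Z=0$ and makes $Y$ block triangular with distinct scalar diagonal blocks. This forces $Y$ to be regular and gives the equality of sums. The same reasoning applies to (iii).
\end{proof}

Consider a standard module. By Lemma \ref{lem:weyl}, for $i\in\Z/4\Z$ the space
$$\F_i^n=x_{ij}[0]+\cdots+x_{ij}[n]=x_{hi}[d]+\cdots+x_{hi}[d-n]$$
does not depend on $h$ or $j$. For each generator $x_{ij}$,
\begin{equation}\label{eq:flags}
\F_i^n\cap\F_j^{d-n}=x_{ij}[n],\qquad \F_i^m\cap\F_j^n=0\quad\mbox{if } m+n<d.
\end{equation}

\begin{lemma}\label{lem:geom}
A standard $\boxtimes_q$-module structure is determined by the actions of $x_{01}$ and $x_{23}$. In a compatible structure on $V$, these two generators form a $q$-geometric tridiagonal pair.
\end{lemma}

\begin{proof}
The generators $x_{01},x_{23}$ determine all the $\F_i^n$, so the first claim follows from (\ref{eq:flags}).

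Apply Lemma \ref{lem:weyl} to $(x_{30},x_{23})$ and $(x_{23},x_{12})$. It gives $x_{23}\F_i^n\subseteq\F_i^{n+1}$ for $i=0,1$. Hence $x_{23}$ maps $x_{01}[n]$ into $x_{01}[n-1]+x_{01}[n]+x_{01}[n+1]$. By symmetry the same holds with $x_{01},x_{23}$ interchanged.

Let $N$ be a minimal nonzero subspace invariant under $x_{01},x_{23}$. They act on $N$ as a tridiagonal pair, say of diameter $e$. By minimality, the $n$ with $N\cap x_{01}[n]\neq0$ form an interval $[r,r+e]$, and those with $N\cap x_{23}[n]\neq0$ form an interval $[r',r'+e]$. Pick nonzero vectors
$$u\in N\cap x_{23}[r']\subseteq\F_1^{d-r}\cap\F_2^{r'},\qquad
u'\in N\cap x_{23}[r'+e]\subseteq\F_3^{d-r'-e}\cap\F_0^{r+e}.$$
By (\ref{eq:flags}) we get $r=r'$, and $u,u'$ are eigenvectors of $x_{12},x_{30}$ respectively. So $\{w\in N\,|\,x_{12}w\in N\}$ is nonzero. It is invariant under $x_{01},x_{23}$ by (\ref{eq:weyl}), and therefore equals $N$. Likewise $x_{30}N\subseteq N$. Now $N$ is invariant under $A,A^*$, so $N=V$.
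\end{proof}

\section{Strings}

If $aba^*b^*\neq0$, call two multisets of strings {\it equivalent} when one arises from the other by replacing some members $S$ by $\bar S$. If $aba^*b^*=0$, equivalent means equal. Equivalence preserves both the polynomial being factored and the property of being separated.

\begin{lemma}\label{lem:strings}
Let $Q$ be monic of degree at most $d$. It has a factorization if and only if $aba^*b^*\neq0$ or $Q(0)\neq0$. In that case the separated factorizations form one equivalence class, and they are exactly the factorizations that minimize $\prod_j(|S_j|+1)$.
\end{lemma}

\begin{proof}
The first claim follows from the description of the image of $\pi$, using strings of size $1$.

Suppose $\S$ is not separated. After passing to an equivalent multiset, some member $S'$ of size $n'$ contains a neighbor of another member $S$ of size $n\geq n'$. For suitable $x$, $\omega=q^{\pm2}$ and $1\leq t\leq n'$ we have
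$$S=\{x\omega^h\,|\,1\leq h\leq n\},\qquad S'=\{x\omega^h\,|\,n-n'+t<h\leq n+t\}.$$
Replace these by the strings with $1\leq h\leq n+t$ and $n-n'+t<h\leq n$, omitting the second if it is empty. This gives a factorization of $Q$ in which $(n+1)(n'+1)$ has been decreased by $t(n-n'+t)>0$. So every minimizer is separated. It remains to show that any two separated factorizations are equivalent.

{\it Claim.} Let $\S$ be a separated factorization of $Q$, and let $T$ be a string such that $\prod_{x\in T}(\lambda-\pi(x))$ divides $Q$. Then $T$ is contained in a string equivalent to a member of $\S$.

Assume not. Among the strings that meet $T$ and are equivalent to a member of $\S$, choose $S$ of largest size $n$. We may assume $S\in\S$. Since $T\not\subseteq S$, the string $T$ contains a neighbor $x$ of $S$. Suppose $\pi(x)\in\pi(S')$ for another member $S'$. Then $|S'|>n$ by separation, and a string equivalent to $S'$ contains $x$, against the choice of $S$. Since $\pi(x)$ is a root of $Q$, it follows that $aba^*b^*\neq0$, that $\bar x\in S$, and that $\pi(x)$ is a simple root. In particular $\bar x\notin T$.

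Now $\bar S$ contains $x$, so we can repeat the argument with $\bar S$. It gives a neighbor $y$ of $S$ with $\bar y\in S\cap T$ and $y\notin T$. As $y\neq x$, we may write
$$S=\{y\omega^h\,|\,1\leq h\leq n\},\qquad x=y\omega^{n+1},\qquad \bar y=y\omega^e\quad(1\leq e\leq n),$$
where $\omega=q^{\pm2}$ has order $\ell>n+1$, possibly infinite. The string $T$ avoids $y$ and contains $\bar y$ and $x$. So it contains $y\omega^h$ for $e\leq h\leq n+1$. On the other hand $\bar x=y\omega^{e-n-1}$ lies in $S$. Therefore $\ell$ is finite and $\bar x=y\omega^h$ with $h=e-n-1+\ell\leq n$. Since $h\geq e$ we get $\bar x\in T$. This contradiction proves the claim.

Given two separated factorizations, let $T$ be a largest string occurring in either. By the claim, $T$ is equivalent to a member of the other. Remove these two strings and use induction on the degree.
\end{proof}

\section{Tensor products}

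\begin{definition}\rm
A {\it graded pair} of diameter $e\leq d$ is a space $W=W_0\oplus\cdots\oplus W_e$, with $W_0=\K w_0$ of dimension $1$, together with maps $R,L$ such that $RW_i\subseteq W_{i+1}$ and $LW_i\subseteq W_{i-1}$. Let $K$ act on $W_i$ as $q^{2i-e}$, and put
$$A_W=R+aK+bK^{-1},\qquad A^*_W=L+a^*K+b^*K^{-1}.$$
Define $\zeta_i$ by $L^iR^iw_0=\zeta_iw_0$, and define $P_W$ by (\ref{eq:P}) with $e$ in place of $d$.
\end{definition}

If $e=d$ and $A_W,A^*_W$ is a tridiagonal pair with standard orderings (\ref{eq:eig}), then $P_W$ is its Drinfel'd polynomial by Lemma \ref{lem:split}.

For a string $S(n,z)$, let $M(n,z)$ have basis $v_0,\ldots,v_n$, with $v_i$ of degree $i$ and $v_{-1}=v_{n+1}=0$. Put $\nu_i=-s^2[i][n+1-i]q^{2i-n-1}$, so that $\nu_i\neq0$ for $1\leq i\leq n$. Define $Kv_i=q^{2i-n}v_i$ and
\begin{align*}
r_+v_{i-1}&=v_i,& r_-v_{i-1}&=-z^{-1}q^{n+1-2i}v_i,\\
l_+v_i&=\nu_iv_{i-1},& l_-v_i&=-zq^{n+1-2i}\nu_iv_{i-1}.
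\end{align*}
On tensor products these maps act by
\begin{equation}\label{eq:coprod}
K\otimes K,\qquad r_\pm\otimes1+K^{\pm1}\otimes r_\pm,\qquad l_\pm\otimes1+K^{\pm1}\otimes l_\pm.
\end{equation}
Let $\S=\{S(n_j,z_j)\}_{j=1}^k$, numbered so that $n_1\geq\cdots\geq n_k$, and put
$$M(\S)=M(n_1,z_1)\otimes\cdots\otimes M(n_k,z_k).$$
It is a graded pair with $R=ar_++br_-$ and $L=a^*l_++b^*l_-$. We also define
\begin{equation}\label{eq:six}
\begin{aligned}
x_{31}&=K,& x_{01}&=K+r_+,& x_{30}&=K+l_+,\\
x_{13}&=K^{-1},& x_{12}&=K^{-1}+r_-,& x_{23}&=K^{-1}+l_-.
\end{aligned}
\end{equation}
Thus for $M=M(\S)$ we have $A_M=ax_{01}+bx_{12}$ and $A^*_M=a^*x_{30}+b^*x_{23}$.

\begin{lemma}\label{lem:generic}
Let $M=M(\S)$ with $\sum_jn_j=d$.
\begin{enumerate}
\item The maps (\ref{eq:six}) are regular. They satisfy each relation in Definition \ref{def:tet} that does not involve $x_{02}$ or $x_{20}$. In each such instance of (\ref{eq:weyl}) we have $X[0]=Y[d]$.
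\item $A_M,A^*_M$ satisfy Definition \ref{def:tdp}(i)--(iii), with the eigenvalues ordered as in (\ref{eq:eig}).
\end{enumerate}
\end{lemma}

\begin{proof}
All eight maps are block triangular with distinct scalar diagonal blocks. So they are diagonalizable with the stated eigenvalues, and the spaces $X[0],Y[d]$ in (i) have dimension $1$. What remains consists of the relations in (i), the identities
$(Y-q^d)\prod_{n=1}^d(X-q^{2n-d})=0$, the identities
\begin{equation}\label{eq:tdid}
\prod_{h\neq i}(A_M-\theta_h)\;A^*_M\;\prod_{h\neq j}(A_M-\theta_h)=0\qquad(|i-j|>1),
\end{equation}
and the analogues of (\ref{eq:tdid}) with $A_M,A^*_M$ interchanged. These are matrix identities over $\Z[q^{\pm1},a,b,a^*,b^*,z_1^{\pm1},\ldots,z_k^{\pm1}]$. We may therefore assume that $q,a,b,a^*,b^*,z_1,\ldots,z_k$ are algebraically independent over $\mathbb Q$.

Put $K_1=K$, $K_0=K^{-1}$, $E_1=r_+$, $E_0=l_-$, $F_1=-qs^{-2}l_+K^{-1}$ and $F_0=-qs^{-2}r_-K$. On $M(n,z)$ we have $F_1v_i=[i][n+1-i]v_{i-1}$, $E_0=s^2zF_1$ and $F_0=(s^2z)^{-1}E_1$. This is an evaluation module for $U_q(\widehat{\mathfrak{sl}}_2)$ \cite{CP}, and (\ref{eq:coprod}) is the usual coproduct. The maps (\ref{eq:six}) are the equitable generators of the loop algebra, whose defining relations are those listed in (i); see \cite[Section 2]{ITuq} and \cite[Section 8]{ITtet}. Lemma \ref{lem:weyl} now gives $X[0]=Y[d]$.

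By \cite[Proposition 5.6]{Tpos}, after rescaling, the relations among $x_{01},x_{12},x_{23},x_{30}$ imply that $B=A_M$ and $B^*=A^*_M$ satisfy
$$B^3B^*-[3]B^2B^*B+[3]BB^*B^2-B^*B^3=ab(q^2-q^{-2})^2(B^*B-BB^*).$$
Hence the left side of (\ref{eq:tdid}) is annihilated by the scalar $(\theta_i-\theta_{j-1})(\theta_i-\theta_j)(\theta_i-\theta_{j+1})$, with $\theta_{-1},\theta_{d+1}$ given by (\ref{eq:eig}). This scalar is nonzero for $|i-j|>1$. The analogues of (\ref{eq:tdid}) follow in the same way.
\end{proof}

The last tensor factor can be attached to any graded pair $W$ of diameter $e\leq d-n$. Put
$$\rho_i(\kappa)=a\kappa-bz^{-1}q^{n+1-2i}\kappa^{-1},\qquad
\sigma_i(\kappa)=\nu_i\bigl(a^*\kappa-b^*zq^{n+1-2i}\kappa^{-1}\bigr).$$
We make $W\otimes M(n,z)$ a graded pair by setting, for $Kw=\kappa w$,
\begin{equation}\label{eq:RL}
\begin{aligned}
R(w\otimes v_i)&=Rw\otimes v_i+\rho_{i+1}(\kappa)\,w\otimes v_{i+1},\\
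L(w\otimes v_i)&=Lw\otimes v_i+\sigma_i(\kappa)\,w\otimes v_{i-1}.
\end{aligned}
\end{equation}
Starting from the graded pair of diameter $0$, this builds $M(\S)$. We record that
\begin{equation}\label{eq:phi}
\varphi_i(\kappa):=\rho_i(\kappa)\sigma_i(\kappa)=-s^2[i][n+1-i]\bigl(g(q^{2i-n-1}\kappa^2)-\pi(z)\bigr).
\end{equation}

The {\it dual} $W^\vee$ is the graded dual space, with the transpose of $L$ as raising map and the transpose of $R$ as lowering map. We use the parameters $(a^*,b^*,a,b)$ for it. Transposing (\ref{eq:RL}), and multiplying the $i$th dual basis vector by $\nu_1\cdots\nu_i$, gives
\begin{equation}\label{eq:dual}
(W\otimes M(n,z))^\vee\cong W^\vee\otimes M(n,z^{-1}).
\end{equation}
This change of parameters fixes $g$ and replaces $\pi(x)$ by $\pi(x^{-1})$.

\section{The Drinfel'd polynomial of a tensor product}

Versions of the next lemma appear in \cite{ITrac,ITaug}. We prove it in our normalization.

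\begin{lemma}\label{lem:mult}
$P_{W\otimes M(n,z)}=P_W\prod_{x\in S(n,z)}(\lambda-\pi(x))$.
\end{lemma}

\begin{proof}
Let $W$ have diameter $e$, and put $\kappa=q^{-e}$. For $w\in W_j$ we have
\begin{align*}
R^m(w_0\otimes v_0)&=\sum_{i+j=m}\qb{m}{i}\prod_{h=1}^i\rho_h(q^j\kappa)\;R^jw_0\otimes v_i,\\
L^{i+j}(w\otimes v_i)&=\qb{i+j}{i}\prod_{h=1}^i\sigma_h(q^j\kappa)\;L^jw\otimes v_0.
\end{align*}
To see this, note that each of $\rho_h(q^j\kappa)$ and $\nu_h^{-1}\sigma_h(q^j\kappa)$ has the form $q^{-h}f(j+h)$, with $f(m)$ a linear combination of $q^m$ and $q^{-m}$. Both formulas then follow by induction from (\ref{eq:RL}) and the identity $[i+j]f(i+j)=[j]f(j)+[i]f(i+2j)$.

Write $\hat\zeta_j=(-1)^j\zeta_j/(s^{2j}[j]!^2)$ and
$$c_i(n,z;\epsilon)=\qb{n}{i}\prod_{h=1}^i\bigl(g(\epsilon q^{2h-n-1})-\pi(z)\bigr).$$
By the two formulas and (\ref{eq:phi}), the scalar $\hat\zeta_m$ of the tensor product is
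$\sum_{i+j=m}\hat\zeta_j\,c_i(n,z;q^{2j-2e})$, where $\hat\zeta_j$ refers to $W$. Substitute this in (\ref{eq:P}) and collect the terms with a given $j$. The lemma reduces to the identity
\begin{equation}\label{eq:saal}
\sum_{i=0}^nc_i(n,z;\epsilon)\prod_{h=0}^{n-i-1}\bigl(\lambda-g(\epsilon q^{-2h})\bigr)=\prod_{x\in S(n,z)}(\lambda-\pi(x)),
\end{equation}
which is a form of the $q$-Saalsch\"utz sum.

We prove (\ref{eq:saal}) by induction, the case $n=0$ being trivial. Since $S(n+1,z)=S(n,z/q)\cup\{zq^n\}$, we need
$$c_i(n+1,z;\epsilon)=c_i(n,z/q;\epsilon)+c_{i-1}(n,z/q;\epsilon)\bigl(g(\epsilon q^{2i-2n-2})-\pi(zq^n)\bigr).$$
Use $g(x)-\pi(z)=z\,(a-b/(xz))\,u(x/z)$, where $u(x)=a^*x-b^*$. After removing common factors and putting $x=\epsilon z^{-1}q^{-n}$, the equation becomes
$$[n+1]u(x)=[n+1-i]q^{-i}u(xq^{2i})+[i]q^{n+1-i}u(xq^{2i-2n-2}).$$
This holds because $[n+1]=[n+1-i]q^{\pm i}+[i]q^{\pm(i-n-1)}$.
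\end{proof}

\section{Pointed graded pairs}

This section contains the main step. The induction on tensor factors is modeled on Tarasov's argument for the Yangian and its twisted version, as presented in \cite{Molev}. In place of the generating series used there, we work with just the two maps $L$ and $LR$. For $\kappa,y\neq0$ put
$$\alpha(\kappa,y)=a^*\kappa-b^*q^{-1}y\kappa^{-1},\qquad \mu(\kappa,y)=s^2[2]\bigl(g(q^3\kappa^2)-\pi(y)\bigr).$$

\begin{definition}\rm
Let $W$ be a graded pair of diameter $e$, and put $\kappa=q^{-e}$. We call $W$ {\it pointed} if every homogeneous vector $\xi$ with $L\xi=0$ and $LR\xi\in\K\xi$ lies in $W_0$. We call $y\neq0$ {\it resonant} for $W$ if some $u\in W_1$ satisfies
\begin{equation}\label{eq:res}
Lu=\alpha(\kappa,y)w_0,\qquad \bigl(LR-\zeta_1-\mu(\kappa,y)\bigr)u=\alpha(q^2\kappa,y)Rw_0.
\end{equation}
\end{definition}

Fix a string $S(n,z)$ and put $\chi_i(\kappa)=\varphi_{i+1}(\kappa)-\rho_i(q^2\kappa)\sigma_i(\kappa)$ for $0\leq i\leq n$. Note that $\chi_0=\varphi_1$ and $\varphi_{n+1}=0$.

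\begin{lemma}
For $1\leq p\leq n$, and with $D=ab^*-a^*b/(yzq^n)$, we have
\begin{align}
\sigma_p(\kappa)&=\nu_p\,\alpha(\kappa,zq^{n+2-2p}),\label{eq:I0}\\
\chi_p(\kappa)-\chi_{p-1}(q^2\kappa)&=\mu(\kappa,zq^{n+2-2p}),\label{eq:I1}\\
\varphi_1(\kappa)-\varphi_1(q^2\kappa)&=\mu(\kappa,y)-\mu(q^{-n}\kappa,y),\label{eq:I2}\\
\mu(\kappa,zq^n)-\mu(\kappa,y)&=s^2[2](y-zq^n)D,\label{eq:I3}\\
\alpha(q^{2-n}\kappa,y)\rho_1(\kappa)-\alpha(q^{-n}\kappa,y)\rho_1(q^2\kappa)&=s[2]q^{n-1}yD.\label{eq:I4}
\end{align}
\end{lemma}

\begin{proof}
Multiplying out gives
$$\chi_i(\kappa)=-s^2\Bigl([n-2i]g(q^{2i+1-n}\kappa^2)-[i+1][n-i]\pi(z)+[i][n+1-i]\pi(q^2z)\Bigr).$$
The coefficient of $aa^*\kappa^2$ on the left of (\ref{eq:I1}) is therefore $s^2[2]q^3$. The coefficient of $ab^*z$ in $\chi_i$ is $(1-q^2)(q^{n+1}+q^{-n-1})+s[2]q^{n+1-2i}$, so on the left of (\ref{eq:I1}) it is $-s^2[2]q^{n+2-2p}$. The coefficients of $bb^*\kappa^{-2}$ and $a^*bz^{-1}$ are obtained by inverting $q$. This proves (\ref{eq:I1}). The other four equations are direct expansions of the definitions and (\ref{eq:phi}).
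\end{proof}

\begin{lemma}\label{lem:B}
Suppose $W$ is pointed and no element of $qS(n,z)$ is resonant for $W$. Then $W\otimes M(n,z)$ is pointed.
\end{lemma}

\begin{proof}
Let $\xi=\sum_{j=0}^p\xi_j\otimes v_j$ be homogeneous, with $\xi_p\neq0$, $L\xi=0$ and $LR\xi=\eta\xi$. Put $\xi_{p+1}=0$. We have $K\xi_j=\kappa_j\xi_j$ with $\kappa_{j-1}=q^2\kappa_j$. Take the coefficient of $v_j$ in the two equations, and use the first to eliminate $L\xi_{j-1}$ from the second. For $0\leq j\leq p$ this gives
\begin{equation}\label{eq:coeff}
L\xi_j=-\sigma_{j+1}(\kappa_{j+1})\xi_{j+1},\qquad
\bigl(LR+\chi_j(\kappa_j)-\eta\bigr)\xi_j=-\sigma_{j+1}(\kappa_j)R\xi_{j+1}.
\end{equation}
Take $j=p$. Since $W$ is pointed, we may assume $\xi_p=w_0$, and then $\eta=\zeta_1+\chi_p(\kappa_p)$.

Suppose $p\geq1$. By (\ref{eq:I0}), (\ref{eq:I1}) and (\ref{eq:coeff}) with $j=p-1$, the vector $u=-\xi_{p-1}/\nu_p$ satisfies (\ref{eq:res}) for $y=zq^{n+2-2p}$. This $y$ lies in $qS(n,z)$, a contradiction. So $p=0$ and $\xi=w_0\otimes v_0$.
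\end{proof}

\begin{lemma}\label{lem:A}
Suppose $y$ is resonant for $W\otimes M(n,z)$. Then $y$ is resonant for $W$, or $\pi(y/q)=\pi(x)$ for a neighbor $x$ of $S(n,z)$.
\end{lemma}

\begin{proof}
Let $\kappa$ and $\zeta_1$ refer to $W$. For the tensor product they are replaced by $q^{-n}\kappa$ and $\zeta_1+\varphi_1(\kappa)$. Let $u\otimes v_0+t\,w_0\otimes v_1$ be a solution of (\ref{eq:res}) for the tensor product, and write $Lu=\tau w_0$. The first equation of (\ref{eq:res}) reads
\begin{equation}\label{eq:E1}
\tau=\alpha(q^{-n}\kappa,y)-t\sigma_1(\kappa).
\end{equation}
The coefficients of $v_0$ and $v_1$ in the second equation give, using (\ref{eq:I2}) for the former,
\begin{gather}
\bigl(LR-\zeta_1-\mu(\kappa,y)\bigr)u=\bigl(\alpha(q^{2-n}\kappa,y)-t\sigma_1(q^2\kappa)\bigr)Rw_0,\label{eq:E2}\\
\rho_1(q^2\kappa)\tau+t\bigl(\varphi_2(\kappa)-\varphi_1(\kappa)-\mu(q^{-n}\kappa,y)\bigr)=\alpha(q^{2-n}\kappa,y)\rho_1(\kappa).\label{eq:E3}
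\end{gather}
Substitute (\ref{eq:E1}) in (\ref{eq:E3}). By (\ref{eq:I1}) with $p=1$ and by (\ref{eq:I2}), the coefficient of $t$ becomes
$$\chi_1(\kappa)-\varphi_1(\kappa)-\mu(q^{-n}\kappa,y)=\mu(\kappa,zq^n)-\mu(\kappa,y).$$
Since $s[2]\neq0$, equations (\ref{eq:I3}) and (\ref{eq:I4}) now give
$$D\bigl(ts(y-zq^n)-q^{n-1}y\bigr)=0.$$
If $D=0$, then $aba^*b^*\neq0$ and $y/q=\overline{zq^{n+1}}$, so we are done.

If $D\neq0$, then $y\neq zq^n$ and $t\nu_1=-(q^n-q^{-n})y/(y-zq^n)$. Put $\gamma=(q^ny-z)/(y-zq^n)$. Then $q^{-n}-t\nu_1=\gamma$ and $q^ny-t\nu_1zq^n=\gamma y$. Consequently
$$\alpha(q^{-n}\kappa',y)-t\sigma_1(\kappa')=\gamma\,\alpha(\kappa',y)\qquad\mbox{for all }\kappa'\neq0.$$
If $\gamma=0$, then $y/q=zq^{-n-1}$ is a neighbor. Otherwise (\ref{eq:E1}) and (\ref{eq:E2}) show that $u/\gamma$ solves (\ref{eq:res}) for $W$.
\end{proof}

Call a graded pair a {\it seed} if it is pointed and each of its resonant values $y$ has $\pi(y/q)=g(1)$. The graded pair of diameter $0$ is a seed. Indeed, resonance there means $a^*=b^*y/q$. This forces $a^*b^*\neq0$, and $\pi(a^*/b^*)=g(1)$.

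\begin{lemma}\label{lem:pointed}
Let $N$ be a seed. Let $\{S(n_j,z_j)\}_{j=1}^k$ be separated, with $n_1\geq\cdots\geq n_k$ and $g(1)\notin\pi(S(n_j,z_j))$ for all $j$. Then $N\otimes M(n_1,z_1)\otimes\cdots\otimes M(n_k,z_k)$ is pointed, provided its diameter is at most $d$.
\end{lemma}

\begin{proof}
Let $W$ be the product without its last factor. By induction $W$ is pointed. If $y$ is resonant for $W$, then by Lemma \ref{lem:A} either $\pi(y/q)=g(1)$, or $\pi(y/q)=\pi(x)$ for a neighbor $x$ of some $S(n_i,z_i)$ with $i<k$. In both cases the hypotheses give $y/q\notin S(n_k,z_k)$. Apply Lemma \ref{lem:B}.
\end{proof}

\section{$M(\S)$ carries a tridiagonal pair and a $\boxtimes_q$-action}

The use of lowest components in the next proof was suggested by \cite[Section 16]{FN}.

\begin{lemma}\label{lem:irr}
Let $W$ be a graded pair of diameter $d$. Suppose $W$ and $W^\vee$ are pointed and $P_W(\pi(1))\neq0$. Then $W$ is irreducible under $A_W,A^*_W$.
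\end{lemma}

\begin{proof}
Let $N\neq0$ be an invariant subspace. Take $t$ maximal with $N\subseteq W_t+\cdots+W_d$, and let $N_t\neq0$ be the projection of $N$ to $W_t$. Given $\xi\in N_t$, choose a vector of $N$ that projects to $\xi$, and take its component in the $\theta_t$-eigenspace of $A_W$. This component lies in $N$ and equals
$$v=\sum_{i=0}^{d-t}\frac{R^i\xi}{(\theta_t-\theta_{t+1})\cdots(\theta_t-\theta_{t+i})}.$$
The vector $(A^*_W-\theta^*_t)v$ also lies in $N$. Its component in $W_{t-1}$ is $L\xi$, and its component in $W_t$ is a nonzero multiple of $LR\xi$. Hence $LN_t=0$ and $LRN_t\subseteq N_t$. So $N_t$ contains an eigenvector of $LR$, and $t=0$ because $W$ is pointed. Thus $N$ contains the vector $v$ with $\xi=w_0$.

Suppose $N\neq W$. Let $w_0^\vee\in W^\vee_0$ take the value $1$ on $w_0$. The same argument in $W^\vee$ shows that the annihilator of $N$ contains
$$f=\sum_{i=0}^d\frac{w_0^\vee L^i}{(\theta^*_0-\theta^*_1)\cdots(\theta^*_0-\theta^*_i)}.$$
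But $f(v)$ is the sum (\ref{eq:sum}) for $W$, which is nonzero by the identity (\ref{eq:Pvalues}). Therefore $N=W$.
\end{proof}

\begin{lemma}\label{lem:td}
Let $\S$ be a separated factorization of a monic polynomial $Q$ of degree $d$, with $Q(g(1))\neq0$ and $Q(\pi(1))\neq0$. Then for $M=M(\S)$, the maps $A_M,A^*_M$ form a tridiagonal pair with eigenvalues (\ref{eq:eig}) and Drinfel'd polynomial $Q$.
\end{lemma}

\begin{proof}
We have $P_M=Q$ by Lemma \ref{lem:mult}, and $M$ is pointed by Lemma \ref{lem:pointed}. The hypotheses of that lemma are preserved when the strings are inverted and the parameters are changed to $(a^*,b^*,a,b)$. So $M^\vee$ is pointed by (\ref{eq:dual}). Now use Lemmas \ref{lem:generic}(ii) and \ref{lem:irr}.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $\S$ have total size $d$. Suppose it is separated for the parameters $(1,0,0,1)$ and none of its strings contains $1$. Then (\ref{eq:six}) extends to a standard $\boxtimes_q$-module structure on $M(\S)$. The generators $x_{01},x_{23}$ form a $q$-geometric pair with Drinfel'd polynomial $Q_\S=\prod_{S\in\S}\prod_{x\in S}(\lambda-x)$.
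\end{lemma}

\begin{proof}
The last assertion is Lemma \ref{lem:td} for the parameters $(1,0,0,1)$. Put $X_n=x_{01}[n]$, $Y_n=x_{23}[d-n]$ and
$$D_n=(X_0+\cdots+X_n)\cap(Y_n+\cdots+Y_d).$$
By Lemma \ref{lem:split} for the pair $x_{23},x_{01}$, the $D_n$ decompose $M(\S)$ and
$$(x_{01}-q^{2n-d})D_n\subseteq D_{n-1},\qquad (x_{23}-q^{d-2n})D_n\subseteq D_{n+1}.$$
Lemmas \ref{lem:generic}(i) and \ref{lem:weyl} give
\begin{align*}
(x_{30}-q^{d-2n})X_n&\subseteq X_{n-1},& x_{30}Y_n&\subseteq Y_{n-1}+Y_n,\\
(x_{12}-q^{2n-d})Y_n&\subseteq Y_{n+1},& x_{12}X_n&\subseteq X_n+X_{n+1}.
\end{align*}
Therefore
$$(x_{30}-q^{d-2n})D_n\subseteq D_{n-1},\qquad (x_{12}-q^{2n-d})D_n\subseteq D_{n+1}.$$
Let $x_{02}$ act on $D_n$ as $q^{2n-d}$, and let $x_{20}$ be its inverse. By Lemma \ref{lem:weyl}, the four inclusions for $D_n$ give the four remaining instances of (\ref{eq:weyl}), each with $X[0]=Y[d]$.
\end{proof}

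\section{The proof of Theorem \ref{thm:main}}

{\it From factorizations to structures.} Assume (ii). By Lemma \ref{lem:strings}, $P$ has a separated factorization. Let $\S$ be any one, and put $M=M(\S)$. By (\ref{eq:nonzero}) and Lemmas \ref{lem:td} and \ref{lem:class}, the pair $A_M,A^*_M$ is isomorphic to $A,A^*$. In particular
\begin{equation}\label{eq:dim}
\dim V=\prod_{S\in\S}(|S|+1).
\end{equation}
Since $x\in S$ implies $\pi(x)\in\pi(S)$, the multiset $\S$ is also separated for $(1,0,0,1)$. No string of $\S$ contains $1$, because $P(\pi(1))\neq0$. So Lemma \ref{lem:ext} makes $M$ a standard $\boxtimes_q$-module. Transporting this to $V$ gives a compatible structure in which $x_{01},x_{23}$ has Drinfel'd polynomial $Q_\S$. This proves (i).

\medskip\noindent
{\it From structures to factorizations.} Take any compatible structure. It is irreducible by Definition \ref{def:tdp}(iv). By Lemma \ref{lem:geom}, $x_{01},x_{23}$ is a $q$-geometric pair. Its Drinfel'd polynomial $Q$ has $Q(0)\neq0$ and $Q(1)\neq0$ by (\ref{eq:nonzero}). By Lemma \ref{lem:strings}, $Q=Q_\S$ for a unique $\S$ that is separated for $(1,0,0,1)$.

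By Lemmas \ref{lem:ext} and \ref{lem:class}, the pairs $x_{01},x_{23}$ on $V$ and on $M=M(\S)$ are isomorphic. By Lemma \ref{lem:geom}, $V\cong M$ as $\boxtimes_q$-modules. This isomorphism carries $A,A^*$ to $A_M,A^*_M$, so $P=P_M$. Hence $\S$ is a factorization of $P$ by Lemma \ref{lem:mult}, and (ii) follows from Lemma \ref{lem:strings}.

We have $\prod_{S\in\S}(|S|+1)=\dim V$. By (\ref{eq:dim}), this is the value taken by the separated factorizations of $P$. By Lemma \ref{lem:strings}, $\S$ is itself a separated factorization of $P$.

\medskip\noindent
{\it The bijection.} We have assigned to each compatible structure a separated factorization $\S$ of $P$. By the first step, every separated factorization occurs. Two structures with the same $\S$ are isomorphic, since both are isomorphic to $M(\S)$. Any isomorphism between compatible structures commutes with $A$ and $A^*$, so it is a scalar by Schur's lemma. Thus isomorphic compatible structures are equal, and the assignment is bijective.

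By Lemma \ref{lem:strings}, the separated factorizations form one equivalence class. It has a single element if $aba^*b^*=0$. Otherwise an element is specified by choosing, for each $C=\{S,\bar S\}$ with $S\neq\bar S$, how many of the $m_C$ members in $C$ equal $S$. This gives (\ref{eq:count}).
\hfill$\Box$

\section{The exceptional case and the shape}

We finish with the pairs for which Theorem \ref{thm:main}(ii) fails. By interchanging $A,A^*$ and reversing orderings, we may arrange that $b=0$ and $ab^*\neq0$. For $1\leq m\leq d$, let $N_m$ be the graded pair on the space $M(m,z)$ with $R=ar_+$ and $L=a^*l_+$. It does not depend on $z$. For $q$ not a root of unity, such degenerate factors appear in \cite{ITaug,HI}.

\begin{lemma}\label{lem:seed}
If $bb^*=0$ and $aa^*\neq0$, then $N_m$ is a seed.
\end{lemma}

\begin{proof}
The kernel of $L$ is spanned by $v_0$, so $N_m$ is pointed. With $\kappa=q^{-m}$ we have $\nu_1=-qs(1-\kappa^2)$ and $\nu_2=(1+q^2)\nu_1+s^2[2]q^3\kappa^2$. So for $u=tv_1$, the equations (\ref{eq:res}) read
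$$a^*\nu_1t=\alpha(\kappa,y),\qquad \bigl(aa^*q^2\nu_1+s^2[2]\pi(y)\bigr)t=a\,\alpha(q^2\kappa,y).$$
Subtracting $aq^2$ times the first from the second gives $s\,\pi(y)t=ab^*y/(q\kappa)$.

If $b=0$, then $t=1/(sq\kappa)$. The first equation then gives $a^*=b^*y/q$, so $\pi(y/q)=g(1)$. If $b^*=0$, then $t=0$, and the first equation gives $a^*=0$, which is impossible.
\end{proof}

\begin{theorem}\label{thm:exc}
With reference to Assumption \ref{assum}, suppose $b=0$ and $0$ is a root of $P$ of multiplicity $m\geq1$. Let $\{S(n_j,z_j)\}_{j=1}^k$ be the separated factorization of $P/\lambda^m$, with $n_1\geq\cdots\geq n_k$. Then $A,A^*$ is isomorphic to $A_W,A^*_W$, where
$$W=N_m\otimes M(n_1,z_1)\otimes\cdots\otimes M(n_k,z_k).$$
\end{theorem}

\begin{proof}
Since $P(0)=0$ and $P(aa^*)\neq0$, we have $aa^*\neq0$. For $b=0$ the maps $R,L$ on $M(m,z)$ are polynomial in $z$, and at $z=0$ they give $N_m$. The proof of Lemma \ref{lem:generic}(ii) does not use the order of the factors, and it rests on polynomial identities, so it applies to $W$. In the same way Lemma \ref{lem:mult} gives $P_{N_m}=\lambda^m$, and hence $P_W=P$.

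The dual of $N_m$ is $N_m$ for the parameters $(a^*,b^*,a,0)$. So both are seeds by Lemma \ref{lem:seed}. By Lemma \ref{lem:pointed} and (\ref{eq:dual}), $W$ and $W^\vee$ are pointed. The result follows from Lemmas \ref{lem:irr} and \ref{lem:class}.
\end{proof}

The following formula was conjectured for all tridiagonal pairs in \cite[Section 13]{ITT}. Over $\mathbb C$ with $q$ not a root of unity it follows from \cite{ITaug}; see also \cite{Ito}. Our proof does not cover $\beta=\pm2$.

\begin{corollary}
Let $A,A^*$ be a tridiagonal pair over an algebraically closed field, with $d\geq3$ and $\beta\neq\pm2$. Then there are positive integers $n_1,\ldots,n_k$ such that
$$\sum_{i=0}^d(\dim V_i)\,t^i=\prod_{j=1}^k(1+t+\cdots+t^{n_j}).$$
\end{corollary}

\begin{proof}
Adding scalars, reversing orderings and interchanging $A,A^*$ do not change the shape \cite[Corollary 5.7]{ITT}. So we may suppose that Assumption \ref{assum} holds, with $b=0$ if $aba^*b^*=0$. By Section 13 or Theorem \ref{thm:exc}, the pair is realized on a tensor product of graded spaces whose components all have dimension $1$. By Lemma \ref{lem:split}, the degree $i$ component of this product has dimension $\dim V_i$.
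\end{proof}

\end{document}
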